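\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Notation}[Theorem]{Notation}
\newtheorem{Construction}[Theorem]{Construction}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cV}{\mathcal V}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\TFT}{1\textrm{-}\mathrm{TFT}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\title[One-dimensional field theories over a manifold]{A Short Proof of the Classification of\\ One-Dimensional Field Theories over a Manifold}
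\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{field theory; bordism; connection; rescaling}
\subjclass[2020]{57R56; 53C05}

\begin{document}

\begin{abstract}
Ludewig and Stoffel showed that $1$-dimensional topological field theories over a manifold $M$ are vector bundles with connection on $M$, carrying a parallel symmetric form in the unoriented case. The objects of their bordism category are germs of paths, and the target may consist of sheaves of modules. We give a short proof of this theorem in its full generality. A rank count shows that all values of a field theory are vector bundles. Rescaling a path to a constant one then removes the dependence on the germ, by means of a linear differential equation, and also determines the values on intervals and elbows.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Atiyah~\cite{At} and Segal~\cite{Se}, a field theory has been understood as a symmetric monoidal functor on a category of bordisms. When the bordisms carry geometric data, Stolz and Teichner~\cite{ST} equip their boundaries with germs of collars and ask the functor to be defined on smooth families. Ludewig and Stoffel~\cite{LS} developed these ideas into a general framework and worked out the first case, in which the bordisms are $1$-dimensional and map to a fixed manifold~$M$.

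Our goal is to give a short proof of their main result, which consists of the two theorems below. The ground field $\K$ is $\R$ or $\C$, and vector bundles have finite rank. The target $\cV$ is either the stack $\Vect$ of vector bundles or any admissible stack of $C^\infty$-modules (Definition~\ref{def:adm}).

\begin{Theorem}\label{thm:or}
The groupoid $\TFT^{\mathrm{or}}(M;\cV)$ of oriented $1$-dimensional field theories over $M$ with values in $\cV$ is equivalent, naturally in $M$, to the groupoid $\Vect^\sim_\nabla(M)$ of vector bundles with connection on $M$.
\end{Theorem}

\begin{Theorem}\label{thm:unor}
The groupoid $\TFT(M;\cV)$ of unoriented $1$-dimensional field theories over $M$ with values in $\cV$ is equivalent, naturally in $M$, to the groupoid $\Vect^\sim_{\nabla,\beta}(M)$ of vector bundles on $M$ with a connection and a parallel, nondegenerate, symmetric bilinear form.
\end{Theorem}

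These are \cite[Theorems~1.1 and~1.2]{LS} in the strong form of \cite[Theorem~5.2 and Remark~5.3]{LS}. The equivalences are given by parallel transport. The difficulty is to show that there are no other field theories: the value at a point could a priori be of infinite rank, and it could depend on the whole germ of a path through that point.

The recovery of a connection from its parallel transport has a long history; see Freed~\cite{Fr}, Schreiber and Waldorf~\cite{SW} and Dumitrescu~\cite{Du}. Berwick-Evans and Pavlov~\cite{BEP} proved the analog of Theorem~\ref{thm:or}, with finite-dimensional target, for a bordism category without germs of collars. As explained in \cite[Section~2.5]{LS}, the theorems above do not follow from theirs. The geometric cobordism hypothesis of Grady and Pavlov~\cite{GP}, and the computations of Kenig and Pavlov~\cite{KP} based on it, concern bordism categories with isotopies built in. We use none of these results, and no lemma of~\cite{LS}.

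Section~\ref{sec:discussion} outlines the argument and says where its ingredients come from. Section~\ref{sec:setup} recalls the definitions and treats constant paths. In Section~\ref{sec:class} we prove both theorems for $\cV=\Vect$, and in Section~\ref{sec:sheaves} we reduce the general case to this one.

\section{Discussion of the proof}\label{sec:discussion}

\subsection{Germs and rescaling}
The proof in~\cite{LS} first classifies functors on paths with sitting instants and then extends them to all paths. For this it makes paths sit by means of ``modification functions'', and it must show at each stage that the choice of these functions is immaterial.

We use instead the family $\gamma_\lambda(t)=\gamma(\lambda t)$, which involves no choices. For $\lambda>0$ its members are reparametrizations of $\gamma$, and $\gamma_0$ is constant. A field theory turns the germs of the $\gamma_\lambda$ into a vector bundle over the $\lambda$-line, on which the dilations act. The generator of this action vanishes at $\lambda=0$, so after division by $\lambda$ it is a connection. Transport from $\lambda=0$ to $\lambda=1$ identifies the value at the constant germ with the value at~$\gamma$. This step is an elementary instance of the method of Euler-like vector fields of Bursztyn, Lima and Meinrenken~\cite{BLM}; see also~\cite{GR} for the principle that smooth homogeneous objects are controlled by their behavior at the origin. The same family gives the connection on $M$, by an argument that is essentially Dumitrescu's~\cite{Du}, and it reduces all elbows to constant ones.

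\subsection{Values in sheaves}
For general targets, \cite{LS} introduces one-sided modification functions, splits a canonical vector bundle off the value at each germ, and kills the complement by shrinking an interval to a point. We keep the last idea, but we do not need a canonical splitting. Any splitting will do, and continuity provides one. The comparison of different modifications is replaced by the fact that an injective map between vector spaces of equal finite dimension is bijective.

Three short preliminary statements, Lemmas~\ref{lem:trivial}, \ref{lem:dual} and~\ref{lem:sit}, are versions of \cite[Lemmas~4.18, 5.4 and~4.22]{LS}. Construction~\ref{con:Phi} is the standard one. We include their proofs.

\section{Smooth bordisms and field theories}\label{sec:setup}

\subsection{The bordism category}
We specialize \cite[Section~3.6]{LS} to dimension one. The oriented and unoriented cases are treated together.

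\begin{Definition}[chains]
An \emph{$n$-chain} over a manifold $S$ consists of a submersion $X\to S$ with $1$-dimensional fibers, a smooth map $\gamma\colon X\to M$, and smooth functions $\rho_0\ge\dots\ge\rho_n$ on~$X$. We require that $0$ be a regular value of each $\rho_i$ on each fiber, and that the \emph{core} $\{\rho_0\ge0\ge\rho_n\}$ be proper over~$S$. In the oriented case, $X$ carries a fiberwise orientation. An \emph{isomorphism} of chains is a germ along the core\footnote{This is the description of morphisms in \cite[Section~2.1]{LS}. The formal definition in \cite[Section~3.6]{LS} also has a clause on the size of the neighborhoods representing a germ. As in the classification in \cite[Sections~4 and~5]{LS}, we work with germs throughout.} of a diffeomorphism over $S$ that preserves $\gamma$, the orientation if there is one, and each $\rho_i$ up to a positive factor.
\end{Definition}

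Since the zeros are regular, only the signs of the $\rho_i$ matter. Chains pull back along maps $S'\to S$, and their tensor product is disjoint union. We call $0$-chains \emph{objects} and $1$-chains \emph{bordisms}. A bordism $B$ has an incoming boundary $\partial_0B$ and an outgoing boundary $\partial_1B$, obtained by keeping only $\rho_0$ or only~$\rho_1$. In the oriented case, a zero of $\rho_i$ is \emph{positive} or \emph{negative} according to whether $\rho_i$ increases or decreases along the orientation. In the unoriented case all such signs are to be ignored.

\begin{Notation}[standard pieces]
Let $\gamma\colon S\times\R\to M$ be a family of paths and let $a\le b$ be smooth functions on $S$. We suppress the parameter in $S$, and write $t$ for the coordinate on~$\R$.
\begin{enumerate}
\item The \emph{point} $(\gamma;a)$ has $\rho_0=t-a$.
\item The \emph{interval} $(\gamma;a,b)$ has $\rho_0=t-a$ and $\rho_1=t-b$.
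\item For $a<b$, the \emph{elbow} $\ev(\gamma;a,b)$ has $\rho_0=(t-a)(b-t)$ and $\rho_1=\rho_0-(b-a)^2$. The \emph{elbow} $\coev(\gamma;a,b)$ has $\rho_1=(t-a)(t-b)$ and $\rho_0=\rho_1+(b-a)^2$. Both have core $[a,b]$. The ends of the first are incoming, and those of the second are outgoing.
\item A \emph{circle} is a bordism with $X=S\times S^1$ and $\rho_0>0>\rho_1$.
\end{enumerate}
In the oriented case, elbows are oriented by $dt$. Points and intervals come with either sign. Statements about them apply to each sign separately, and we display the sign only when both occur together.
\end{Notation}

\begin{Lemma}[local form]\label{lem:local}
Locally on $S$, every bordism is isomorphic to a finite disjoint union of intervals, elbows and circles, and every object to a finite disjoint union of points $(\gamma;0)$.
\end{Lemma}

\begin{proof}
Consider the core in one fiber. At a common zero of $\rho_0$ and $\rho_1$, the function $\rho_0-\rho_1$ has a minimum, so their derivatives along the fiber agree and the zero is isolated in the core. Elsewhere the core is a $1$-manifold whose boundary consists of the zeros. Being compact, it is a finite union of isolated points, arcs and circles.

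By Ehresmann's flow argument, the submersion is a product with fiber $\R$ or $S^1$ near each component. Take these neighborhoods small and disjoint. By properness they contain the whole core once $S$ is shrunk. By the implicit function theorem, the zeros of the $\rho_i$ in them are graphs over $S$. After reversing $t$ if necessary, the signs of the $\rho_i$ are those of a standard piece; an isolated point gives an interval, with $a\le b$ because $\rho_0\ge\rho_1$. For objects, take $\rho_1=\rho_0$ and translate.
\end{proof}

We will \emph{cut} bordisms as follows. Let $B$ be an interval with $a<b$, an elbow or a circle. Let $\rho$ be a function with fiberwise regular zeros that is negative on $\partial_0B$ and positive on $\partial_1B$. By compactness, locally on $S$ we have $\rho_0>\varepsilon\rho>\rho_1$ near the core for small $\varepsilon>0$. This $2$-chain exhibits $B$ as the part where $\rho\le0$ followed by the part where $\rho\ge0$.

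\subsection{Targets and field theories}
The following is \cite[Definition~5.1]{LS}.

\begin{Definition}[admissible stacks]\label{def:adm}
A symmetric monoidal stack of categories $\cV$ on the site of manifolds is \emph{admissible} if it has three properties.
\begin{enumerate}
\item[(C1)] The categories $\cV(S)$ are additive and have kernels, naturally in $S$, and $\otimes$ is biadditive.
\item[(C2)] A linear symmetric monoidal fibered functor $\Vect\to\cV$ identifies each $\Vect(S)$ with the full subcategory of dualizable objects of $\cV(S)$.
\item[(C3)] For $A\in\cV(S\times\R)$ and $W\in\cV(S)$, a morphism $A\to\pr^*W$ that vanishes over $S\times(\R\setminus0)$ is zero.
\end{enumerate}
\end{Definition}

We never use kernels, and $\Vect$ has all the other properties, so we allow $\cV=\Vect$ from now on. Put $J=(-1,1)\cong\R$, with coordinate~$u$. We use (C3) in the following form:
\begin{equation}\label{eq:sep}
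\text{two morphisms $A\to\pr^*W$ over $S\times J$ that agree for $u\ne0$ also agree at $u=0$.}
\end{equation}

In \cite{LS}, a field theory is a symmetric monoidal map from the simplicial stack of chains to the nerve of $\cV$. An $n$-simplex of the nerve is a string of $n$ composable morphisms, and an isomorphism of strings is given by isomorphisms at the vertices. We may therefore use the coherence isomorphisms of the map to place its values on objects at all vertices. What remains is the following description, with which we work.

\begin{Definition}[field theories]
A \emph{field theory} $Z$ consists of
\begin{enumerate}
\item a symmetric monoidal map of stacks sending each object $Y$ over $S$ to some $Z(Y)\in\cV(S)$;
\item a morphism $Z(B)\colon Z(\partial_0B)\to Z(\partial_1B)$ in $\cV(S)$ for each bordism $B$ over $S$, compatible with isomorphisms, pullbacks and disjoint unions.
\end{enumerate}
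We require $Z(B)=\id$ if $\rho_0=\rho_1$, and $Z(B_{02})=Z(B_{12})Z(B_{01})$ for the three faces of every $2$-chain. A \emph{morphism} of field theories is a monoidal isomorphism of the maps in (1) that commutes with the morphisms in (2).
\end{Definition}

\subsection{Constant paths}
Fix a field theory $Z$. We identify a map $x\colon S\to M$ with the corresponding family of constant paths, and put
\[
V=Z(\id_M;0)\in\cV(M),\qquad V_x=x^*V=Z(x;0).
\]
In the oriented case there are two such objects, $V^+$ and $V^-$.

\begin{Lemma}[trivial action]\label{lem:trivial}
Every automorphism of $(x;0)$ acts as the identity on $V_x$. Thus the value of $Z$ on any object isomorphic to $(x;0)$ is canonically $V_x$. With this identification, $Z(x;a,b)=\id$ for $a<b$.
\end{Lemma}

\begin{proof}
Given two intervals of positive length, increasing germs of diffeomorphisms between their respective ends extend, locally on $S$, to a diffeomorphism of the intervals: extend the derivative to a positive function with the right integral. Identify the points $(x;a)$ with each other by translations for the moment. Then $Z(x;a,b)=Z(x;-1,0)$ whenever $a<b$. In particular $Z(x;-u^2,0)=Z(x;-1,0)$ for $u\neq0$, and \eqref{eq:sep} gives $Z(x;-1,0)=\id$.

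An automorphism of $(x;0)$ extends, locally on $S$, to an automorphism of $(x;0,1)$ that is the identity near~$1$. Since $Z(x;0,1)=\id$, it acts trivially by naturality.
\end{proof}

The constant elbows over $M$ now give morphisms
\[
\beta=Z(\ev(\id_M;-1,1))\colon V^+\otimes V^-\to\K,\qquad
\tau=Z(\coev(\id_M;-1,1))\colon\K\to V^-\otimes V^+ .
\]
By Lemma~\ref{lem:trivial}, constant elbows of any other length have the same values.

\begin{Lemma}[duality]\label{lem:dual}
The objects $V^\pm$ are vector bundles, and $\beta$ is a perfect pairing with copairing~$\tau$. In the unoriented case, $\beta$ is symmetric.
\end{Lemma}

\begin{proof}
Cut the interval $(\id_M;0,4)$ using $\rho=(t-1)(t-2)(t-3)$. For its two orientations we obtain
\[
(\beta\otimes\id)(\id\otimes\tau)=\id_{V^+},\qquad(\id\otimes\beta)(\tau\otimes\id)=\id_{V^-}.
\]
In the unoriented case, $t\mapsto-t$ is an automorphism of each constant elbow that exchanges its ends. Hence $\beta$ and $\tau$ are symmetric, and the second identity follows from the first. In both cases $V^\pm$ are dualizable, and (C2) applies.
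\end{proof}

\section{Classification of field theories with values in vector bundles}\label{sec:class}

In this section $\cV=\Vect$. Identities between values of a field theory can then be checked on single bordisms, and they pass to limits in smooth families.

\begin{Theorem}[classification]\label{thm:vect}
The functors
\[
\Phi\colon\Vect^\sim_\nabla(M)\to\TFT^{\mathrm{or}}(M;\Vect),\qquad
\Phi\colon\Vect^\sim_{\nabla,\beta}(M)\to\TFT(M;\Vect)
\]
of Construction~\ref{con:Phi} are equivalences, natural in $M$.
\end{Theorem}

\subsection{Field theories from parallel transport}

\begin{Construction}\label{con:Phi}
Let $(V,\nabla)$ be a vector bundle with connection, and consider first the oriented case. Put $V^+=V$ and $V^-=V^*$. To an object, assign the bundle whose fiber over $s\in S$ is the tensor product of the spaces $V^{\pm}_{\gamma(y)}$. Here $y$ runs over the core in the fiber over $s$, and $\pm$ is the sign of~$y$.

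For a single bordism, regard isolated points of the core as arcs of length zero. An arc oriented from $y$ to $z$ has a parallel transport $P\in V^*_{\gamma(y)}\otimes V_{\gamma(z)}$. The end $y$ is incoming and positive, or outgoing and negative, and the reverse holds for~$z$. Hence the tensor product of these elements is a linear map from the value on the incoming boundary to the value on the outgoing one. Multiply it by the trace of the holonomy of each circle in the core.

The result is smooth in families by Lemma~\ref{lem:local}, and it is compatible with isomorphisms, pullbacks and disjoint unions. It is the identity if $\rho_0=\rho_1$. In a $2$-chain, composing the two linear maps contracts $V$ with $V^*$ at each zero of~$\rho_1$. This composes the transports along consecutive arcs, and takes the trace when the arcs close up. So we have a field theory $\Phi(V,\nabla)$.

In the unoriented case we are also given $\beta$. Orient the core arbitrarily, apply the same rule, and use $\beta$ to identify $V^*$ with $V$ at the negative points. Reversing an arc or a circle replaces $P$ by $P^{-1}$. We have $\beta(Pv,w)=\beta(P^{-1}w,v)$, so neither the tensor of an arc nor the trace of a circle changes. The result is thus independent of the orientation. It respects composition, as we see by orienting the whole core of a $2$-chain.

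An isomorphism of bundles preserving the structure acts on each tensor factor, which makes $\Phi$ a functor. Pulling back the bundle along $f\colon N\to M$ amounts to replacing $\gamma$ by $f\circ\gamma$, so $\Phi$ is natural in~$M$.
\end{Construction}

\subsection{From germs to points}
Fix a field theory $Z$, with $V^\pm$, $\beta$ and $\tau$ as in Section~\ref{sec:setup}. The main step is to remove the dependence on germs.

\begin{Proposition}\label{prop:theta}
There are isomorphisms $\theta_\gamma\colon V_{\gamma(0)}\to Z(\gamma;0)$ that are smooth in families, natural with respect to isomorphisms of points, and equal to the identity for constant $\gamma$.
\end{Proposition}

\begin{Lemma}[invariant sections]\label{lem:euler}
Let $W$ be a vector bundle over $S\times\R$. Suppose that the action $(s,\lambda)\mapsto(s,\mu\lambda)$ of the group of numbers $\mu>0$ lifts to a smooth linear action $\kappa_\mu$ on $W$, which is trivial over $S\times0$. Then every vector in $W_{(s,0)}$ extends to a unique smooth invariant section over $\{s\}\times\R$. The resulting maps $W_{(s,0)}\to W_{(s,1)}$ are isomorphisms and depend smoothly on $s$.
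\end{Lemma}

\begin{proof}
A section $\sigma$ is invariant if and only if it is annihilated by the operator
\[
(D\sigma)(s,\lambda)=\frac{d}{d\mu}\Big|_{\mu=1}\kappa_\mu^{-1}\sigma(s,\mu\lambda).
\]
In a local frame, $D=\lambda\partial_\lambda+A(s,\lambda)$ with $A(s,0)=0$. Hence $A/\lambda$ is smooth, and $D/\lambda$ extends uniquely to a connection along the lines $\{s\}\times\R$. By continuity, $D$ and $D/\lambda$ annihilate the same sections. The maps in question are the parallel transport of $D/\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
Given an $S$-family $\gamma$, put $\gamma_\lambda(t)=\gamma(\lambda t)$ and let $W=Z(\gamma_\lambda;0)$, a vector bundle over $S\times\R$. The maps $t\mapsto t/\mu$ form a smooth family of isomorphisms $(\gamma_\lambda;0)\to(\gamma_{\mu\lambda};0)$, so they induce an action $\kappa_\mu$ on~$W$. It is trivial at $\lambda=0$ by Lemma~\ref{lem:trivial}. Let
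\[
\theta_\gamma\colon V_{\gamma(0)}=W|_{\lambda=0}\longrightarrow W|_{\lambda=1}=Z(\gamma;0)
\]
be the isomorphism of Lemma~\ref{lem:euler}. It is characterized separately for each $s\in S$, so it commutes with pullback. If $\gamma$ is constant, the constant sections are invariant by Lemma~\ref{lem:trivial}, and $\theta_\gamma=\id$.

It remains to check naturality, which we may do for single paths. An isomorphism $(\gamma;0)\to(\eta;0)$ is a germ $F(t)=tG(t)$, with $G$ smooth and $G(0)>0$, such that $\gamma=\eta\circ F$ near~$0$. Put $F_\lambda(t)=tG(\lambda t)$. For all $\lambda\in\R$ and $\mu>0$ we have, near $t=0$,
\[
\gamma_\lambda=\eta_\lambda\circ F_\lambda,\qquad F_{\mu\lambda}(t/\mu)=F_\lambda(t)/\mu .
\]
Thus $Z(F_\lambda)$ is an equivariant bundle map $Z(\gamma_\lambda;0)\to Z(\eta_\lambda;0)$ over the $\lambda$-line. At $\lambda=0$ it is the identity, again by Lemma~\ref{lem:trivial}. It therefore carries each invariant section to the invariant section with the same value at $0$. Evaluating at $\lambda=1$ gives $Z(F)\theta_\gamma=\theta_\eta$.
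\end{proof}

Locally on $S$, every object is a disjoint union of points, uniquely up to order and isomorphism. Since $Z$ is symmetric monoidal, the tensor products of the $\theta_\gamma$ glue to a monoidal natural isomorphism defined on all objects. We use it to replace $Z$ by an isomorphic field theory. \emph{From now on, $Z$ assigns to each object the tensor product of the fibers $V^\pm_{\gamma(y)}$ over its core, and isomorphisms of objects only permute the factors.} This does not change $\beta$ or~$\tau$.

\subsection{Intervals and elbows}

\begin{Proposition}\label{prop:conn}
There is a unique connection on $V$ such that $Z(\gamma;a,b)\colon V_{\gamma(a)}\to V_{\gamma(b)}$ is the parallel transport along $\gamma$ for all intervals.
\end{Proposition}

\begin{proof}
A connection is determined by its parallel transport, and intervals can be subdivided. So it suffices to work in a chart $\R^n$ over which $V$ is trivial. The matrix $Q(\gamma)=Z(\gamma;0,1)$ is smooth in families and equals $1$ on constant paths. Define a matrix-valued $1$-form $\omega$ by letting $-\omega_x$ be the differential at $v=0$ of the map $v\mapsto Q(t\mapsto x+tv)$.

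Fix $\gamma$ and $b$, and put $x=\gamma(b)$ and $v=\dot\gamma(b)$. Write $\gamma(b+\lambda t)=x+\lambda w_\lambda(t)$, where $w$ is smooth in $(\lambda,t)$ and $w_0(t)=tv$. The smooth function $q(\mu,\lambda)=Q(x+\mu w_\lambda)$ satisfies $q(0,\lambda)=1$. By reparametrization, it also satisfies $q(\lambda,\lambda)=Z(\gamma;b,b+\lambda)$ for $\lambda\ge0$. Hence
\[
\frac{d}{d\lambda}\Big|_{\lambda=0^+}Z(\gamma;b,b+\lambda)=\partial_\mu q(0,0)=-\omega_x(v).
\]
The function $b\mapsto Z(\gamma;a,b)=Q\bigl(t\mapsto\gamma(a+(b-a)t)\bigr)$ is smooth on $[a,\infty)$ and equals $1$ at $b=a$. Since $Z(\gamma;a,b+\lambda)=Z(\gamma;b,b+\lambda)Z(\gamma;a,b)$, it solves
\[
\partial_bZ(\gamma;a,b)=-\omega(\dot\gamma(b))\,Z(\gamma;a,b).
\]
This is the equation of parallel transport for $d+\omega$.
\end{proof}

Denote by $P^\pm_{a\to b}$ the transport in $V^\pm$ along $\gamma$ from time $a$ to time $b$, where $a$ and $b$ may be in either order.

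\begin{Lemma}[elbows]\label{lem:elbow}
For $a<m<b$ we have
\[
Z(\ev(\gamma;a,b))=\beta_{\gamma(m)}\circ\bigl(P^+_{a\to m}\otimes P^-_{b\to m}\bigr),\qquad
Z(\coev(\gamma;a,b))=\bigl(P^-_{m\to a}\otimes P^+_{m\to b}\bigr)\circ\tau_{\gamma(m)}.
\]
In particular, $\beta$ is parallel.
\end{Lemma}

\begin{proof}
Cutting at $m\pm\lambda$ for small $\lambda>0$ gives
\[
Z(\ev(\gamma;a,b))=Z(\ev(\gamma;m-\lambda,m+\lambda))\circ\bigl(P^+_{a\to m-\lambda}\otimes P^-_{b\to m+\lambda}\bigr).
\]
The short elbow is isomorphic to $\ev(t\mapsto\gamma(m+\lambda t);-1,1)$. This family is smooth in $\lambda\in\R$ and is a constant elbow at $\lambda=0$. Letting $\lambda\to0$ proves the first formula, and the second is proved in the same way. The left side of the first formula does not depend on $m$, so $\beta$ is parallel.
\end{proof}

\subsection{Proof of the classification theorem}

\begin{proof}[Proof of Theorem~\ref{thm:vect}]
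Let $Z$ be a field theory, normalized as above. In the unoriented case, Lemma~\ref{lem:dual}, Proposition~\ref{prop:conn} and Lemma~\ref{lem:elbow} give an object $(V,\nabla,\beta)$ of $\Vect^\sim_{\nabla,\beta}(M)$. In the oriented case they give $(V^+,\nabla)$, and $\beta$ identifies $V^-$ with its dual as a bundle with connection. In both cases $Z$ agrees with $\Phi$ of these data on objects, on intervals and on elbows. It then agrees on circles, which can be cut into two elbows, and hence on all bordisms by Lemma~\ref{lem:local}. So $\Phi$ is essentially surjective.

Now let $\alpha$ be a morphism between the field theories constructed from bundles $V$ and~$V'$. Its components at $(\id_M;0)$ are bundle isomorphisms $\alpha^\pm\colon V^\pm\to V'^\pm$. For a path $\gamma$, its component at $(\gamma_\lambda;0)$ is a linear map $V^\pm_{\gamma(0)}\to V'^\pm_{\gamma(0)}$ depending smoothly on $\lambda$. By naturality this map is independent of $\lambda>0$, so it equals its value $\alpha^\pm_{\gamma(0)}$ at $\lambda=0$. Being monoidal, $\alpha$ is therefore determined by $\alpha^\pm$. Compatibility with intervals says that $\alpha^\pm$ preserve the connections. Compatibility with the constant elbow says that $\alpha^+$ is an isometry in the unoriented case, and that $\alpha^-$ is the inverse transpose of $\alpha^+$ in the oriented case. Thus $\alpha=\Phi(\alpha^+)$. As $\alpha^+$ can be read off from $\Phi(\alpha^+)$, the functor $\Phi$ is fully faithful.
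\end{proof}

\section{Field theories with values in sheaves}\label{sec:sheaves}

Let $\cV$ be admissible. Together with Theorem~\ref{thm:vect}, the next result proves Theorems~\ref{thm:or} and~\ref{thm:unor}.

\begin{Theorem}\label{thm:sheaves}
The functors
\[
\TFT^{\mathrm{or}}(M;\Vect)\to\TFT^{\mathrm{or}}(M;\cV),\qquad\TFT(M;\Vect)\to\TFT(M;\cV)
\]
induced by $\Vect\to\cV$ are equivalences.
\end{Theorem}

Fix a field theory $Z$ with values in $\cV$. Recall from Lemma~\ref{lem:dual} that its value $V$ on constant germs is a vector bundle.

\begin{Lemma}[factorization]\label{lem:sit}
If $a<b$ and $m=(a+b)/2$, then $Z(\gamma;a,b)$ factors through $V_{\gamma(m)}$.
\end{Lemma}

\begin{proof}
Choose a smooth nondecreasing $h\colon\R\to\R$ that is the identity outside a compact subset of $(a,b)$ and equals $m$ near~$m$. Rescaling one such function affinely makes $h$ smooth in the parameter in~$S$. For $u\in J\setminus0$, the map $h_u=(1-u^2)h+u^2\id$ is a diffeomorphism equal to the identity near $a$ and $b$. Hence $Z(\gamma\circ h_u;a,b)=Z(\gamma;a,b)$. By \eqref{eq:sep} this also holds for $h_0=h$. Now cut $(\gamma\circ h;a,b)$ at $m$, near which the path is constant.
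\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sheaves}]
By (C2), it suffices to show that the value of $Z$ on every object is a vector bundle. Since $\cV$ is a stack and $\Vect\to\cV$ is fully faithful, this is a local question on~$S$. By Lemma~\ref{lem:local}, we need only consider a point $(\gamma;0)$. Put $x=\gamma(0)$.

Choose a smooth function $\varphi$ with $\varphi(t)=t$ near $0$ and $\varphi(t)=0$ for $|t|\ge\frac12$, and put $\eta^\lambda(t)=\gamma(\lambda\varphi(t))$. Then $Z(\eta^\lambda;-1,1)$ is a smooth family of endomorphisms of the vector bundle $V_x$, equal to the identity at $\lambda=0$. After shrinking $S$, we can fix $\lambda>0$ for which it is invertible. Write $\eta=\eta^\lambda$ and $E=Z(\eta;0)$, and note that $(\eta;0)\cong(\gamma;0)$. The morphisms
\[
i=Z(\eta;-1,0)\colon V_x\to E,\qquad p=Z(\eta;0,1)\colon E\to V_x
\]
have invertible composite $pi$. Put $e=i(pi)^{-1}p$, so that $ei=i$. We show that $e=\id_E$; then $i$ is an isomorphism, with inverse $(pi)^{-1}p$.

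Over $S\times(J\setminus0)$, Lemma~\ref{lem:sit} factors $Z(\eta;-u^2,0)$ as
\[
Z(\eta;-u^2)\xrightarrow{\;k\;}V_y\xrightarrow{\;j\;}E,\qquad y=\eta(-u^2/2).
\]
Thus $i=jr$, where $r=k\circ Z(\eta;-1,-u^2)\colon V_x\to V_y$. Since $(pj)r=pi$ is invertible, the bundle map $r$ is fiberwise injective. The points $x$ and $y$ are joined by a path, so $V_x$ and $V_y$ have the same rank, and $r$ is an isomorphism. It follows that $ej=eir^{-1}=ir^{-1}=j$, and therefore
\[
e\circ Z(\eta;-u^2,0)=Z(\eta;-u^2,0)\qquad\text{for }u\ne0.
\]
By \eqref{eq:sep}, this equation holds at $u=0$ as well, where it reads $e=\id_E$.
\end{proof}

\end{document}
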